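# Second order transition in the two-loop Φ-derivable approximation: a proof at weak coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the thermal phase transition of a real scalar $\varphi^4$ theory in the renormalized two-loop $\Phi$-derivable approximation, keeping the full momentum dependence of the propagator. The transition is known analytically not to be of second order in the Hartree approximation, and has been seen numerically to become so at two loops. We prove the latter statement at weak coupling, uniformly in the temperature and in the cut-off up to the Landau scale, and show that the critical exponents are the mean-field ones. The proof covers all positive solutions of the gap equation. In particular, the unphysical second branch of the localized equation is absent above the critical temperature, and below it the coupled gap and field equations have exactly one solution with $\phi>0$.

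## I. Introduction

The two-particle-irreducible (2PI) effective action [1] is a standard tool for resumming perturbation theory at finite temperature, and the renormalization of its truncations is well understood [2,3]. A basic test of a truncation is the order of the phase transition in the $\varphi^4$ model. The Hartree approximation fails this test. After studies based on numerics or on the high temperature expansion [4], Reinosa and Szép [5] proved that it never gives a second order transition, however small the coupling. They closed their paper by asking whether an analytical treatment could reach the next truncations.

At two loops the setting-sun diagram enters, and the gap equation becomes a nonlinear integral equation. A second order transition was found numerically by Arrizabalaga and Reinosa [6], following similar findings in the 2PPI expansion [7]. Markó, Reinosa and Szép confirmed it with high accuracy for selected parameters, found mean-field exponents [8], and extended the calculation to the $O(N)$ model [9]. They later showed that a localized version of the gap equation has a second, unphysical branch, which iterative methods do not reach, and considered it plausible that the non-local equations have one too [10]. Recent work uses momentum independent approximations to the same functional [11], and the rigorous results of Ref. [12] concern the untruncated functional on a finite lattice. To our knowledge, neither the order of the two-loop transition nor the number of solutions of the two-loop gap equation has been established analytically.

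In this paper we settle the first question at weak coupling, in the renormalization scheme of Refs. [8,9]. We also determine all solutions of the gap equation above the transition, and all extrema below it. There are two main ingredients. The first is an infrared bound obeyed by every positive solution, which relies on the momentum dependence of the self-energy. The second is that the curvature of the potential vanishes while the gap mass is still much larger than $\lambda T$.

Section II defines the approximation and states the results. Section III classifies the solutions of the gap equation. Section IV treats the geometry, the extrema and the temperature dependence of the effective potential. Section V discusses the scope of the results. The appendices contain the estimates on perturbative sum-integrals. No numerical input is used.

## II. The 2PI-resummed effective potential

### A. Two-loop truncation

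We write $\int_Q\equiv T\sum_n\int_q$, with $\int_q\equiv\int d^3q/(2\pi)^3$ and $Q^2=\omega_n^2+q^2$. All propagators vanish for $q\ge\Lambda$. The two-loop functional is [8]

$$
\gamma[\phi,G]=\frac{m_2^2}{2}\phi^2+\frac{\lambda_4}{4!}\phi^4+\frac12\int_{Q}\big[\ln G^{-1}+(Q^2+m_0^2)G-1\big]+\frac{\lambda_2}{4}\phi^2\,\mathcal T[G]+\frac{\lambda_0}{8}\mathcal T[G]^2-\frac{\lambda^2}{12}\phi^2\,\mathcal S[G].\tag{1}
$$

Here $\lambda>0$ is the renormalized coupling. The explicit integral runs over $q<\Lambda$ and includes a free-field subtraction independent of $\phi$ and $G$. The tadpole, bubble and setting-sun integrals are

$$
\mathcal T[G]=\int_QG,\qquad \mathcal B[G](K)=\int_QG(Q)G(Q+K),\qquad \mathcal S[G]=\int_QG\,\mathcal B[G].\tag{2}
$$

Set $s\equiv\phi^2$ and $\sigma\equiv\lambda^2s/2$. The stationary propagator $\bar G(K)=1/(K^2+\bar M^2(K))$ obeys the gap equation

$$
\bar M^2(K)=\mu^2-\sigma\,\mathcal B[\bar G](K),\qquad \mu^2\equiv m_0^2+\frac{\lambda_2}{2}s+\frac{\lambda_0}{2}\mathcal T[\bar G].\tag{3}
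$$

The effective potential $\gamma(\phi)=\gamma[\phi,\bar G]$ has derivative $\gamma'(\phi)=\phi f$, where

$$
f\equiv m_2^2+\frac{\lambda_4}{6}s+\frac{\lambda_2}{2}\mathcal T[\bar G]-\frac{\lambda^2}{6}\mathcal S[\bar G].\tag{4}
$$

By a *solution* we mean any positive, integrable and square-integrable $\bar G$ obeying Eq. (3). We impose neither stability nor continuity in $\phi$. For such a solution, $\bar M^2(K)$ is even, bounded and continuous. With $\bar M^2\equiv\bar M^2(0)$,

$$
\bar M^2(K)=\bar M^2+\sigma D(K),\qquad D(K)\equiv\frac12\int_Q\big[\bar G(Q+K)-\bar G(Q)\big]^2 .\tag{5}
$$

Positivity of $\bar G$ near $K=0$ gives $\bar M^2\ge0$.

### B. Renormalization

For a free propagator $G_m=1/(Q^2+m^2)$ at temperature $T$ we write

$$
t_m=\mathcal T[G_m],\quad B_m=\mathcal B[G_m],\quad b_m=B_m(0),\quad S_m=\mathcal S[G_m],\quad I_m=\int_QG_m^2B_m .
$$

In particular $G_0=1/Q^2$. A subscript $\star$ means $m=m_\star$ and $T=T_\star$. We also define

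$$
a\equiv\lambda+\lambda^2b_\star,\qquad U_m\equiv a-\lambda^2B_m,\qquad J_m\equiv\int_QG_m^2U_m,\qquad W_m\equiv\int_QG_m^2U_m^2 .\tag{6}
$$

The scheme of Refs. [3,8,9] requires that, at $\phi=0$ and $T=T_\star$, both two-point functions equal $m_\star^2$ and all three four-point functions equal $\lambda$ at zero momentum. The resulting bare parameters, Eqs. (21), (22) and (25)–(31) of Ref. [9] for $N=1$, can be written as

$$
\begin{gathered}
\frac1{\lambda_0}=\frac1\lambda-\frac{b_\star}{2},\qquad \lambda_2=a+\frac{\lambda_0}{2}J_\star,\qquad \lambda_4=\lambda+\frac32W_\star+\frac34\lambda_0J_\star^2,\\
m_0^2=m_\star^2-\frac{\lambda_0}{2}t_\star,\qquad m_2^2=m_\star^2-\frac{\lambda_2}{2}t_\star+\frac{\lambda^2}{6}S_\star .
\end{gathered}\tag{7}
$$

The cut-off lies below the Landau scale $\Lambda_{\rm p}$ precisely when $\lambda b_\star<2$. Then $\lambda_0>0$ and $a<3\lambda$. Since $U_\star\geq\lambda$, we also have $\lambda_2\ge\lambda$.

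In terms of $y\equiv\mu^2-as/2$ and $U\equiv a-\lambda^2\mathcal B[\bar G]$, Eqs. (3) and (4) become

$$
\bar M^2(K)=y+\frac s2U(K),\qquad \frac{2}{\lambda_0}(y-m_\star^2)=\mathcal T[\bar G]-t_\star+\frac s2J_\star,\tag{8}
$$

$$
f=m_\star^2+r\,(y-m_\star^2)+\Big[\frac\lambda6+\frac{W_\star-aJ_\star}{4}\Big]s-\frac{\lambda^2}{6}\big(\mathcal S[\bar G]-S_\star\big),\tag{9}
$$

with $r\equiv\lambda_2/\lambda_0=1+\lambda b_\star-\lambda^2I_\star/2$.

### C. Statement of the results

Let

$$
\rho^2\equiv\frac{\lambda T_\star m_\star}{8\pi},\qquad \kappa\equiv\frac{\lambda T_\star}{\rho}=\sqrt{\frac{8\pi\lambda T_\star}{m_\star}},\qquad \delta_T\equiv t_\star-t_{m_\star}=\int_{q<\Lambda}\frac{n^\star_q-n_q}{\varepsilon^\star_q}.\tag{10}
$$

Here $\varepsilon^\star_q=(q^2+m_\star^2)^{1/2}$, and $n^\star_q$, $n_q$ are the Bose factors for this energy at $T_\star$ and $T$. We consider $0<T\le T_\star$, so that $0\le\delta_T\le T_\star^2/12$. The constants implied by $O(\cdot)$ and $\lesssim$ are always pure numbers, independent of $\lambda$, $m_\star$, $T_\star$, $T$, $\phi$ and $\Lambda$.

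**Theorem.** *There is a number $\kappa_0>0$ with the following property. If*

$$
0<m_\star\le T_\star\le\Lambda<\Lambda_{\rm p}\qquad\text{and}\qquad\kappa\le\kappa_0,\tag{11}
$$

*then there is a temperature $T_{\rm c}\in[0,T_\star)$ such that:*

1. *For $T\ge T_{\rm c}$, the gap equation has exactly one solution for each $\phi$. The effective potential is analytic and strictly convex.*

2. *For $T<T_{\rm c}$, the gap equation and $f=0$ have exactly one common solution with $\phi\geq0$, and its field $\bar\phi$ is strictly positive. It lies on an analytic branch which extends to $\phi=\infty$, and is the absolute minimum of the potential on that branch. If the gap equation has a solution at $\phi=0$, the curvature there is negative.*

3. *If $T_{\rm c}>0$, the transition is of second order. The condensate $\bar\phi(T)$ is analytic below $T_{\rm c}$ and vanishes continuously at $T_{\rm c}$. The exponents are $\alpha=0$ (a finite jump), $\beta=1/2$, $\gamma=1$ and $\delta=3$. At the critical point,*
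$$
\bar M^2=\rho^2\,[1+O(\kappa)],\qquad \gamma''''(0)=\lambda\,[1+O(\kappa)],\qquad \lambda\,\delta_{T_{\rm c}}=2m_\star^2\,[1+O(\kappa)].\tag{12}
$$

4. *One has $T_{\rm c}>0$ whenever $\lambda\,\delta_{T=0}>2m_\star^2(1+C\kappa)$, where $C$ is a pure number.*

For $m_\star\ll T_\star\ll\Lambda$, the last relation in Eq. (12) reads $T_{\rm c}^2\simeq T_\star^2-24m_\star^2/\lambda$. As $\lambda\to0$, the theorem therefore covers the whole range $m_\star^2<\lambda T_\star^2/24$, apart from the corner $m_\star=O(\lambda T_\star)$.

From now on we set $T_\star=1$ and take $\kappa$ as small as needed. Note that $\rho=\kappa m_\star/8\pi$ and $\lambda\le\lambda/m_\star=\kappa^2/8\pi$.

## III. Gap equation

### A. Perturbative sum-integrals

We first collect the estimates proven in the appendices. Let $\tau_m\equiv1+T/m$, so that $\lambda\tau_m\lesssim\kappa$ for $m\ge\rho/2$. Let $u_k(Q)\equiv(k^2/Q^2)\,\theta(k-|Q|)$. Appendix A shows that, for all $m,k>0$,

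$$
\int_Qu_k\lesssim k^4\tau_k,\qquad \int_QG_m^3\le\int_QG_0G_m^2\lesssim\frac{\tau_m}{m^2},\qquad \int_K\!\int_QG_m^2(K)G_m(K+Q)G_m^2(Q)\lesssim\frac{\tau_m^2}{m^2},\tag{13}
$$

and that, for any even $G$ with $G_m\le G\le G_0$,

$$
0\le\int_KG_m^2\,\big(\mathcal B[G]-B_m\big)\lesssim\tau_m^2 .\tag{14}
$$

Divergent integrals are compared with their values at $T=0$ and $m=1$, denoted by a subscript h. Let $X^{(j)}_m\equiv\int_KG_m^2(B_m-b_{\rm h})^j$. Appendices B and C show that, for $m\le1$,

$$
X^{(j)}_m=X^{(j)}_{\rm h}+O(m^{-j-1})\quad(j=0,1,2),\qquad b_\star=b_{\rm h}+\frac{1}{8\pi m_\star}+O(1),\tag{15}
$$

$$
\frac{\partial S_m}{\partial T}=3\,\tilde b_m\frac{\partial t_m}{\partial T},\qquad \tilde b_m=b_{\rm h}+O(m^{-1/2}).\tag{16}
$$

Now $U_m=a_{\rm h}-\lambda^2(B_m-b_{\rm h})$, with $a_{\rm h}=\lambda+\lambda^2(b_\star-b_{\rm h})=\lambda[1+O(\kappa)]$. Hence $J_m$ and $W_m$ are linear combinations of the $X^{(j)}_m$. For $\rho/2\le m\le1$, Eq. (15) gives

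$$
\frac{2}{\lambda_0}+b_m=\frac2\lambda+b_m-b_\star=\frac{2+O(\kappa)}{\lambda},\qquad J_m=J_\star+O(\kappa),\qquad W_m=W_\star+O(\kappa\lambda).\tag{17}
$$

Because $b_m$ decreases with $m$, we have $\lambda b_m\le2+O(\kappa)$ and $|U_m|\lesssim\lambda$ for all $m\ge\rho/2$. Similarly $\lambda b_{\rm h}\le3$.

For $m\ge1$ only one-sided bounds are needed. Let $\ell\equiv b_1-b_m\ge0$, so that $\lambda\ell\le3$. We have

$$
J_1-J_m=\int_K(G_1^2-G_m^2)U_1-\lambda^2\int_KG_m^2(B_1-B_m),\qquad W_m-W_1\le\int_KG_m^2(U_m^2-U_1^2).
$$

Using $U_1\ge\lambda[1-O(\kappa)]$, Eq. (14) with $G=G_1$, and Eq. (17) at mass 1, we find

$$
J_\star-J_m\ge\lambda\ell-O(\kappa),\qquad W_m\le W_\star+O(\kappa\lambda)\qquad(m\ge1).\tag{18}
$$

### B. Infrared bound

Consider any solution and define

$$
\nu^2\equiv\mu^2+\lambda s+\rho^2,\qquad \delta B\equiv\mathcal B[\bar G]-B_\nu,\qquad \Delta\equiv\sigma\,\delta B(0).
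$$

Since $0\le\bar M^2(K)\le\mu^2\le\nu^2$, we have $G_\nu\le\bar G\le G_0$, $\delta B\ge0$ and $\Delta\le\nu^2$. We also have $\sigma\tau_\nu\lesssim\kappa\nu^2$. Let us prove that

$$
\Delta\lesssim\kappa^{1/3}\nu^2 .\tag{19}
$$

In words, the self-consistent bubble cannot become infrared dominated, however small $\bar M$ is.

We first show that, for $0<k\le\nu$,

$$
\bar G\le A\Big(G_\nu+\frac{u_k}{\nu^2}\Big)\quad\Longrightarrow\quad\sigma\,\delta B(K)\lesssim A^2\kappa\nu^2\quad\text{for }|K|\ge k/2 .\tag{20}
$$

Indeed, $\bar G-G_\nu\le\nu^2\bar GG_\nu$, so that

$$
\delta B(K)=\int_Q(\bar G-G_\nu)(Q)\,(\bar G+G_\nu)(Q+K)\le2A^2\nu^2\int_Q\Big(G_\nu^2+\frac{u_k}{\nu^4}\Big)(Q)\,\Big(G_\nu+\frac{u_k}{\nu^2}\Big)(Q+K).
$$

By Hölder's inequality, the term without $u_k$ is $\lesssim A^2\nu^2\int G_\nu^3$. The mixed terms are $\lesssim A^2\nu^{-4}\int u_k$. So is the last term, because one of $|Q|$ and $|Q+K|$ is at least $k/4$, and there $u_k\le16$. Equation (13) gives $\delta B(K)\lesssim A^2\tau_\nu$, which proves Eq. (20).

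The bound $\bar G\le G_0$ allows us to use Eq. (20) with $k=\nu$ and $A=2$. Thus $\sigma\delta B(K)\le C_1\kappa\nu^2$ for $|K|\ge\nu/2$, with $C_1$ a pure number. If $\Delta\le2C_1\kappa\nu^2$, there is nothing to prove. Otherwise, define

$$
k\equiv\sup\{|K|:\ \sigma\,\delta B(K)\ge\Delta/2\}.
$$

Then $k\le\nu/2$, and $k>0$ by continuity of $\delta B$. For $|K|>k$,

$$
\sigma D(K)=\Delta-\sigma\,\delta B(K)+\sigma\,[b_\nu-B_\nu(K)]\ge\Delta/2 .
$$

This bound propagates to smaller momenta. By Eq. (5) and the triangle inequality, $\sqrt D$ is subadditive, a classical property of such increments. Hence $D(nK)\le n^2D(K)$ for every positive integer $n$. For $0<|K|\le k$ we can choose $n$ with $k<n|K|\le2k$, and obtain $\sigma D(K)\ge\Delta K^2/(8k^2)$.

Since $\bar G^{-1}\ge K^2+\sigma D$, these two bounds give the hypothesis of Eq. (20) with $A=8\nu^2/\Delta$. By the definition of $k$, some $K$ with $|K|\ge k/2$ has $\sigma\delta B(K)\ge\Delta/2$. Therefore $\Delta\lesssim\kappa\nu^6/\Delta^2$, which is Eq. (19).

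From $\mu^2=\bar M^2+\sigma b_\nu+\Delta$ and $\lambda b_\nu\le2+O(\kappa)$ we now get

$$
\bar M^2=y+\frac{\lambda s}{2}+\sigma(b_\star-b_\nu)+O(\kappa^{1/3}\nu^2),\qquad \nu^2\le[1+O(\kappa^{1/3})]\,(\bar M^2+2\lambda s+\rho^2).\tag{21}
$$

We call a solution *regular* if $\bar M^2>(\lambda s+\rho^2)/4$, and *soft* otherwise. By Eq. (21),

$$
G_\nu\le\bar G\le10\,G_\nu\quad\text{(regular)},\qquad\nu^2\le3(\lambda s+\rho^2)\quad\text{(soft)}.\tag{22}
$$

### C. Regular solutions

Let $G$ and $G'$ be regular solutions for the same $s$ and $T$. The difference $v$ of their squared masses obeys

$$
(1-\mathcal A)v+\frac{\lambda_0}{2}\int_QGG'v=0,\qquad(\mathcal Av)(K)\equiv\sigma\int_Q(G+G')(K+Q)\,(GG'v)(Q).\tag{23}
$$

Set $M^2=(\lambda s+\rho^2)/4$. By Hölder's inequality and Eq. (13), the norm of $\mathcal A$ on bounded functions is at most $2\sigma\int G_M^3\lesssim\kappa$. Hence $\mathcal N\equiv(1-\mathcal A)^{-1}$ exists and preserves positivity. The remaining term in Eq. (23) has rank one, and $1+(\lambda_0/2)\int GG'\,\mathcal N1\ge1$. The whole operator is therefore invertible. This has three consequences.

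1. There is at most one regular solution for each $s$ and $T$.

2. For $G'=G$, the operator is the linearization of the gap equation. If frequencies are labelled by $n$, the gap equation is analytic in $s$, in $T>0$ and in the bounded even function $\bar M^2(K)$. By the implicit function theorem, the regular solution persists locally and is analytic in $s$ and $T$. In particular, the set $\mathcal R_T$ of those $s$ which admit a regular solution is open in $[0,\infty)$.

3. At fixed $\Lambda$ and $T$, the derivative $\partial_s\bar M^2(K)$ is bounded on bounded subsets of $\mathcal R_T$. At a finite endpoint of a component of $\mathcal R_T$, the solution thus converges uniformly to a solution with $\bar M\ge\rho/2$. If the endpoint is not in $\mathcal R_T$, this limit is soft.

Finally, $\mathcal R_T$ contains all large $s$. At fixed $\Lambda$ and $T$, consider the ball $|\bar M^2(K)-\lambda_2s/2|\le\lambda_2s/8$. On it, $\mathcal T[G]$ is bounded, $\int G^2=O(s^{-3/2})$ and $\int G^3=O(s^{-5/2})$, with constants that may here depend on the parameters. For large $s$, the right-hand side of Eq. (3) is then a contraction of the ball. Its fixed point is regular because $\lambda_2\ge\lambda$.

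### D. Vanishing field

At $\phi=0$ the gap equation has the Hartree form studied in Ref. [5]. It reads $H(\bar M^2)=0$, where

$$
H(M^2)\equiv\frac{2}{\lambda_0}(M^2-m_\star^2)-t_M+t_\star=(M^2-m_\star^2)\Big[\frac2{\lambda_0}+\int_QG_MG_{m_\star}\Big]+\delta_T .\tag{24}
$$

The function $H$ increases with $M^2$ and decreases with $T$. There is thus at most one solution $M_T$. It satisfies $M_T\le m_\star$ and increases with $T$.

For $\rho/2\le M\le m_\star$, the bracket in Eq. (24) equals $[2+O(\kappa)]/\lambda$, by Eq. (17). It follows that

$$
\lambda\,\delta_T=[2+O(\kappa)]\,(m_\star^2-M_T^2)\qquad\text{if }M_T\ge\rho/2 .\tag{25}
$$

Since $\delta_T\le1/12$, it also follows that $H(m_\star^2/2)<0$ when $m_\star^2>\lambda$. In that case $M_T$ exists for all $T$, and $M_T^2>m_\star^2/2$.

### E. Soft solutions

We expand an arbitrary solution around $G_\nu$, as is usual in 2PI renormalization [2], but keep the exact remainder:

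$$
\bar G=G_\nu+G_\nu^2\Big[\nu^2-y-\frac s2U_\nu\Big]+R,\qquad R=\sigma G_\nu^2\,\delta B+[\nu^2-\bar M^2(K)]^2G_\nu^2\bar G\ \ge0 .\tag{26}
$$

Equations (13) and (14) give $\int R\lesssim\nu^2\tau_\nu$. The second equation in (8) becomes

$$
\frac{2}{\lambda_0}(y-m_\star^2)=t_\nu-t_\star+b_\nu(\nu^2-y)+e,\qquad e\equiv\frac s2(J_\star-J_\nu)+\int_KR .\tag{27}
$$

In the same way, for $0\le p\le\nu$,

$$
t_p=t_\nu+b_\nu(\nu^2-p^2)+O(\nu^2\tau_\nu).\tag{28}
$$

Let us first show that *a soft solution has $\nu<1$*. Suppose that $\nu\ge1$, and let $\ell=b_1-b_\nu$. Since $\rho\le\kappa$, Eq. (22) gives $\nu^2\le4\lambda s$. Equations (21) and (17) then give $y\le-\lambda s/5$. Therefore

$$
y\Big(\frac2{\lambda_0}+b_\nu\Big)\le-\frac s5\,[2-\lambda\ell-O(\kappa)] .
$$

On the other hand, Eq. (28) with $p=0$ and $t_0-t_\star\ge-1/12$ gives $t_\nu+\nu^2b_\nu-t_\star\ge-O(\nu^2)$. Equations (27) and (18) then give

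$$
y\Big(\frac2{\lambda_0}+b_\nu\Big)\ge\frac s2\,[\lambda\ell-O(\kappa)] .
$$

These two inequalities are incompatible, because $\ell\ge0$.

Equation (17) thus applies to soft solutions with $m=\nu$, and yields

$$
e=O(\kappa\nu^2/\lambda),\qquad \bar M^2=y+\frac{\lambda s}{2}+O(\kappa^{1/3}\nu^2),\qquad|y|\lesssim\nu^2 .\tag{29}
$$

Let us next show that *there is no soft solution, for any $\phi$, if $M_T^2\ge\rho^2/2$*. In that case $H(p^2)\le0$ for $p^2=\rho^2/2$. Subtracting this inequality from Eq. (27), and using Eq. (28), we get

$$
(y-p^2)\Big(\frac2{\lambda_0}+b_\nu\Big)\ge-O(\kappa\nu^2/\lambda).
$$

Hence $y\ge\rho^2/2-O(\kappa\nu^2)$. Equations (29) and (22) then give $\bar M^2\ge[1/2-O(\kappa^{1/3})](\lambda s+\rho^2)$, so the solution is not soft.

By Sec. III D, soft solutions can therefore exist only if $m_\star^2\le\lambda$. This inequality implies $\sqrt{m_\star}\le\kappa$.

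## IV. Effective potential

### A. Geometry of the effective potential

We show that, along regular solutions, the potential is a strictly convex function of $\phi^2$. Let $\hat V\equiv6\,\partial f/\partial s$, which equals $\gamma''''(0)$ at $\phi=0$. Let $V\equiv2\,\partial_s\bar M^2(K)$, $\zeta\equiv2\,\partial_sy$ and $\langle v,w\rangle\equiv\int\bar G^2vw$. The operators $\mathcal A$ and $\mathcal N$, taken with $G=G'=\bar G$, are symmetric for this product.

Differentiating Eqs. (8) and (4), as was done at $\phi=0$ in Ref. [8], we find

$$
V=\mathcal N(U+\zeta),\qquad\frac{2\zeta}{\lambda_0}=J_\star-\langle1,V\rangle,\qquad\hat V=\lambda_4-\frac32\Big\langle U+\frac{\lambda_0}{2}J_\star,\,V\Big\rangle .
$$

Eliminating $V$ and $\zeta$, and using Eq. (7), we obtain the identity

$$
\hat V=\lambda+\frac32\big[W_\star-\langle U,\mathcal NU\rangle\big]+\frac32\,\frac{\big(J_\star-\langle1,\mathcal NU\rangle\big)^2}{2/\lambda_0+\langle1,\mathcal N1\rangle}.\tag{30}
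$$

The bare coupling, which diverges at the Landau scale, appears only in the last term, and this term is non-negative.

For a regular solution $\bar M>\rho/2$, so that $|U|\lesssim\lambda$. Equations (22), (13) and (14) give

$$
\begin{aligned}
|\langle U,(\mathcal N-1)U\rangle|&\lesssim\lambda^2\langle1,\mathcal A1\rangle\lesssim\lambda^2\sigma\tau_\nu^2/\nu^2\lesssim\kappa^2\lambda,\\
|\langle U,U\rangle-W_\nu|&\lesssim\lambda^2\nu^2\int_KG_\nu^3+\lambda^3\int_KG_\nu^2\,\delta B\lesssim\kappa\lambda .
\end{aligned}
$$

Moreover $W_\nu\le W_\star+O(\kappa\lambda)$, by Eq. (17) or Eq. (18). We conclude that

$$
\hat V\ge\lambda\,[1-O(\kappa)]>0\qquad\text{for every regular solution.}\tag{31}
$$

At $s=0$ we have $\mathcal N=1$ and $\bar G=G_{M_T}$. Equations (30) and (17) then give $\hat V=\lambda[1+O(\kappa)]$.

### B. Curvature at the origin

Let $\rho/2\le m\le1$ and $|y|\lesssim m^2$. Suppose that Eq. (27) holds with $m$ in place of $\nu$, for some $e=O(\kappa m^2/\lambda)$. We prove that

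$$
F\equiv m_\star^2+r(y-m_\star^2)-\frac{\lambda^2}{6}\big[S_m-S_\star+3I_m(m^2-y)\big]=y-\rho^2+O\big(\kappa m^2+\sqrt{m_\star}\,\rho^2\big).\tag{32}
$$

For $m^2=y=M_T^2$ and $e=0$, the quantity $F$ is the curvature $f(0,T)$ at the origin. The general case is needed for soft solutions.

Set $x\equiv X^{(1)}_{\rm h}$. Equation (15) gives $I_m=b_{\rm h}b_m+x+O(m^{-2})$. We go from $S_\star$ to $S_m$ in two steps. We first lower the temperature at mass $m_\star$, using Eq. (16). We then change the mass, using $\partial S_m/\partial m^2=-3I_m$ and $\partial t_m/\partial m^2=-b_m$. The result is

$$
S_m-S_\star=3b_{\rm h}(t_m-t_\star)-3x(m^2-m_\star^2)+O\big(|\ln(m/m_\star)|+\delta_T/\sqrt{m_\star}\big).
$$

With Eq. (27), the square bracket in Eq. (32) becomes

$$
3\Big(\frac{2b_{\rm h}}{\lambda_0}-x\Big)(y-m_\star^2)-3b_{\rm h}e+O\big(1+|\ln(m/m_\star)|+\delta_T/\sqrt{m_\star}\big).\tag{33}
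$$

The cut-off dependence cancels in the total coefficient of $y-m_\star^2$. By Eq. (15), this coefficient is

$$
r-\frac{\lambda^2}{2}\Big(\frac{2b_{\rm h}}{\lambda_0}-x\Big)=1+\lambda(b_\star-b_{\rm h})+O\Big(\frac{\lambda^2}{m_\star^2}\Big)=1+\frac{\rho^2}{m_\star^2}+O(\lambda+\kappa^4).\tag{34}
$$

This produces the terms $y-\rho^2$ in Eq. (32). The errors are bounded as follows.

- The correction to 1 in Eq. (34), multiplied by $y$, is $O(\kappa^2m^2)$. Also $(\lambda+\kappa^4)m_\star^2\lesssim(m_\star+\kappa^2)\rho^2$.
- Since $\lambda b_{\rm h}\le3$, we have $\lambda^2b_{\rm h}e=O(\kappa m^2)$.
- Since $\lambda^2=\kappa^2\rho^2$ and $m_\star/\rho=8\pi/\kappa$, we have $\lambda^2(1+|\ln(m/m_\star)|)\lesssim\kappa m^2$.
- Convexity of the tadpole in $m^2$ gives $t_{m_\star}\ge t_m+b_m(m^2-m_\star^2)$. With Eq. (27), this yields $\delta_T\le(m_\star^2-y)(2/\lambda_0+b_m)+e\lesssim(m_\star^2+m^2)/\lambda$. Hence $\lambda^2\delta_T/\sqrt{m_\star}\lesssim\sqrt{m_\star}\,\rho^2+\kappa m^2$.

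This proves Eq. (32).

We also need the temperature derivative of the curvature for $M\equiv M_T\ge\rho/2$. Equation (24) gives $(2/\lambda_0+b_M)\,dM^2=\partial_Tt_M\,dT$. Equations (9) and (16) then give

$$
\frac{df(0,T)}{dM^2}=1+\lambda(b_\star-\tilde b_M)+\frac{\lambda^2}{2}\big[I_M-I_\star-\tilde b_M(b_M-b_\star)\big]=1+O(\kappa).
$$

Here we used $I_M-I_\star=b_{\rm h}(b_M-b_\star)+O(M^{-2})$, and the fact that $b_M$, $b_\star$ and $\tilde b_M$ all equal $b_{\rm h}+O(1/M)$. Therefore

$$
\frac{df(0,T)}{dT}=\frac\lambda2\,[1+O(\kappa)]\,\partial_Tt_M>0 .\tag{35}
$$

### C. Extrema of the effective potential

Let us show that *every soft solution has $f<0$*. Since $\bar G\ge G_\nu$, expanding the cubic functional $\mathcal S$ gives $\mathcal S[\bar G]\ge S_\nu+3\int B_\nu(\bar G-G_\nu)$. We insert Eq. (26), drop $R\ge0$, and use $\lambda^2\int G_\nu^2B_\nu U_\nu=aJ_\nu-W_\nu$. Equation (9) then gives

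$$
f\le F+\frac{\lambda s}{6}+\frac s4\big[W_\star-W_\nu-a(J_\star-J_\nu)\big],
$$

where $F$ is evaluated at $m=\nu$.

By Sec. III E, we have $\nu<1$ and $\sqrt{m_\star}\le\kappa$, and the hypotheses of Eq. (32) hold. Using Eqs. (17), (29) and (22), we obtain

$$
f\le\bar M^2-\frac{\lambda s}{3}-\rho^2+O(\kappa^{1/3}\nu^2)\le-\Big[\frac1{12}-O(\kappa^{1/3})\Big](\lambda s+\rho^2)<0 .\tag{36}
$$

We can now locate all the zeros of $f$. By Eq. (31), $f$ increases strictly on each component of $\mathcal R_T$. A bounded component ends on the right at a soft solution, by Sec. III C. Hence $f<0$ on the whole of such a component.

Every solution with $f\ge0$ therefore belongs to the unique unbounded component of $\mathcal R_T$, which we call the *physical branch*. On this branch, $f$ increases strictly to $+\infty$. At its left end, either $s=0$ and the solution is regular, or the limiting solution is soft and $f<0$.

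### D. Temperature dependence of the effective potential

The temperatures at which $M_T>\rho/2$ form an interval $(T_1,1]$, with $T_1\ge0$. On this interval $f(0,T)$ increases strictly, by Eq. (35), up to $f(0,1)=m_\star^2$. If $T_1>0$, the solution at $T_1$ is soft, so that $f(0,T_1)<0$.

There are thus two possibilities. Either $f(0,T)$ has a unique zero $T_{\rm c}\in(T_1,1)$, or $T_1=0$ and $f(0,T)>0$ for all $T>0$. In the second case we set $T_{\rm c}=0$.

If $m_\star^2>\lambda$, then $M_T^2>m_\star^2/2\gg\rho^2$, and Eq. (32) shows that $T_{\rm c}=0$. If $m_\star^2\le\lambda$, Eq. (32) reads

$$
f(0,T)=M_T^2-\rho^2+O(\kappa M_T^2).\tag{37}
$$

In both cases, $T\ge T_{\rm c}$ implies $M_T^2\ge\rho^2/2$. We can now prove the four statements of the theorem.

**1. Symmetric phase.** For $T\ge T_{\rm c}$, the solution at $s=0$ is regular and has $f\ge0$. It belongs to the physical branch, which therefore covers all $s\ge0$. There is no soft solution by Sec. III E, and no other regular solution by Sec. III C. Finally, $\gamma''(\phi)=f+s\hat V/3$ is strictly positive, except at $\phi=0$ and $T=T_{\rm c}$.

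**2. Broken phase.** For $T<T_{\rm c}$, a solution at $s=0$, if there is one, has $f<0$. This follows from Eq. (35) if it is regular and from Eq. (36) if it is soft. So $f$ is negative at the left end of the physical branch, and has exactly one zero $\bar\phi^2>0$ on it. Since $\gamma'=\phi f$, this zero is the absolute minimum of the potential on the branch. By Sec. IV C, no other solution has $f=0$.

**3. Critical point.** The function $f(s,T)$ is analytic near any regular solution, and $\partial_sf>0$ there. By the implicit function theorem and uniqueness, $\bar\phi(T)$ is analytic for $0<T<T_{\rm c}$. Near the critical point,

$$
f=A_{\rm c}\,(T-T_{\rm c})+\frac{\hat V_{\rm c}}{6}\,s+\dots,
$$

with $A_{\rm c}>0$ by Eq. (35) and $\hat V_{\rm c}=\lambda[1+O(\kappa)]$ by Sec. IV A. For $T$ slightly below $T_{\rm c}$ this function has a small positive zero, which by uniqueness is $\bar\phi^2$. Therefore

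$$
\bar\phi^2\sim\frac{6A_{\rm c}}{\hat V_{\rm c}}(T_{\rm c}-T),\qquad\gamma(\bar\phi)-\gamma(0)\sim-\frac{3A_{\rm c}^2}{2\hat V_{\rm c}}(T_{\rm c}-T)^2 .\tag{38}
$$

There is no latent heat, and the specific heat jumps by $3T_{\rm c}A_{\rm c}^2/\hat V_{\rm c}$. The inverse susceptibility behaves as $A_{\rm c}(T-T_{\rm c})$ above $T_{\rm c}$ and as $2A_{\rm c}(T_{\rm c}-T)$ below. On the critical isotherm, the external field is $\gamma'(\phi)\sim\hat V_{\rm c}\phi^3/6$. These are the announced exponents. The remaining relations in Eq. (12) follow from Eqs. (37) and (25).

**4. Existence of the transition.** If $T_{\rm c}=0$, Eq. (25) holds for all $T>0$. Letting $T\to0$ gives $\lambda\,\delta_{T=0}\le[2+O(\kappa)]m_\star^2$. This completes the proof.

## V. Conclusions and discussion

We have proven that, at weak coupling, the renormalized two-loop $\Phi$-derivable approximation has a second order transition with mean-field exponents. This holds in a region of parameters where the Hartree approximation has none [5], and for every cut-off between $T_\star$ and the Landau scale.

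The origin of the difference is Eq. (37). In the Hartree approximation, the curvature at the origin equals the squared gap mass, so the two vanish together and $\lambda T/\bar M$ is unbounded. At two loops, the renormalization conditions leave the finite mismatch displayed in Eq. (34). The curvature then vanishes at $\bar M\simeq\rho$, where $\lambda T/\bar M\lesssim\kappa$. Both $\rho$ and the mean-field exponents are features of the truncation and of its scheme, not of the exact theory.

The infrared bound also shows why localization changes the number of solutions. If $\mathcal B[\bar G](K)$ is replaced by $b_{\bar M}$, the bubble diverges like $T/\bar M$ at small mass, and this creates a second solution [10]. In the full equation, a large $\mathcal B[\bar G](0)$ forces the self-energy to grow quickly with momentum, which in turn limits $\mathcal B[\bar G](0)$. Above $T_{\rm c}$ no second solution survives. Below $T_{\rm c}$ we have not counted the soft solutions, but none of them solves $f=0$.

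Unlike the Hartree result of Ref. [5], our theorem does not cover the whole parameter space. We have not evaluated $\kappa_0$, and we do not claim that the couplings used numerically in Ref. [8] satisfy Eq. (11). Larger couplings, the corner $m_\star=O(\lambda T_\star)$, other renormalization schemes and the $O(N)$ model remain open. The identity (30) holds at any coupling wherever the inverses in it exist, and may be a useful starting point for the first two of these problems.

## Appendix A: Useful inequalities

For an integrable function $g$ of the frequency, with total variation $\operatorname{Var}g$,

$$
\Big|T\sum_ng(\omega_n)-\int\frac{d\omega}{2\pi}\,g(\omega)\Big|\le T\operatorname{Var}g .\tag{A1}
$$

If $g$ is positive and decreases with $|\omega|$, the sum over $n\ne0$ is bounded by the integral. Treating the zero mode separately, we get

$$
\int_QG_m^p\lesssim m^{4-2p}\tau_m\quad(p>2),\qquad\int_Qu_k^p\lesssim k^4\tau_k\quad(1\le p<3/2),
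$$

for each of the finitely many values of $p$ that we use. The first two bounds in Eq. (13) follow, since $G_0\le2G_m+u_m/m^2$.

For the two-loop bounds, rescale to $m=1$. We use Young's inequality,

$$
\int_K\!\int_Qg_1(K)\,g_2(K+Q)\,g_3(Q)\le\prod_i\|g_i\|_{p_i},\qquad\sum_i\frac1{p_i}=2 .
$$

The functions $g=G_m$, $G_m^2$, $u_m$ obey $\|g\|_p\lesssim\tau_m^{1/p}$ for the exponents below. The choice $(p_i)=(6/5,3,6/5)$ gives the last bound in Eq. (13).

If $G_m\le G\le G_0$, then $G-G_m\le G_0G_m\le2G_m^2+u_m$. Hence

$$
\int_KG_m^2\,(\mathcal B[G]-B_m)\le2\int_K\!\int_QG_m^2(K)\,(2G_m+u_m)(K+Q)\,(2G_m^2+u_m)(Q).
$$

We take $(6/5,3,6/5)$ when the middle factor is $G_m$, and $(3,6/5,6/5)$ when it is $u_m$. This proves Eq. (14).

## Appendix B: Logarithmically divergent sum-integrals

Let $m\le1$, $T\le1$, $\varepsilon_k=(k^2+m^2)^{1/2}$ and $k<\Lambda$. We write $B_m-b_{\rm h}=E+Z$, with $E\equiv B_{\rm h}-b_{\rm h}$ and $Z\equiv B_m-B_{\rm h}$. Let us first show that

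$$
|Z(K)|\lesssim\frac1{m+k},\qquad|E(K)|\lesssim\ln(2+|K|).\tag{B1}
$$

By Eq. (A1), replacing the frequency sum in $B_m$ by an integral costs at most a constant times

$$
\int_q\frac{1}{\varepsilon_q^2\,\varepsilon_{q+k}^2}=\frac{\arctan(k/2m)}{4\pi k}\lesssim\frac1{m+k}.
$$

At $T=0$, changing the mass from $m$ to 1 costs at most $2\int_QG_mG_1(Q)\,G_m(Q+K)$. Integrating $G_1$ over the frequency bounds this by the same three-dimensional integral. This proves the bound on $Z$.

Next, at $T=0$ we have $-E(K)=\frac12\int_Q[G_1(Q+K)-G_1(Q)]^2$. The region where both momenta are below the cut-off contributes at most the value without cut-off,

$$
\frac1{16\pi^2}\int_0^1dz\,\ln[1+z(1-z)K^2].
$$

The remaining shells contribute $\lesssim\int_{\Lambda-k}^\Lambda dq/(1+q)\le\ln(1+k)$. This proves the bound on $E$.

Now decompose

$$
X^{(j)}_m-X^{(j)}_{\rm h}=\int_KG_m^2\big[(E+Z)^j-E^j\big]+\int_K(G_m^2-G_1^2)E^j+\Big(\int_K-\int_K^{T=0}\Big)G_1^2E^j .\tag{B2}
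$$

From $\ln(2+|K|)\le\ln(2+k)+\ln(1+|\omega|/\varepsilon_k)$ we get, for $i\le2$,

$$
T\sum_nG_m^2\ln^i(2+|K|)\lesssim(\varepsilon_k^{-3}+\varepsilon_k^{-4})\ln^i(2+k).
$$

With Eq. (B1), the first term of Eq. (B2) is thus $O(m^{-j-1})$. The second term is $O(1/m)$, because $(G_m^2-G_1^2)|E|^j\lesssim G_m^2/(1+k)$.

For the third term, note that $|E|$ increases with $|\omega|$. Indeed, $B_{\rm h}$ is a positive superposition of functions $1/(\omega^2+\Omega^2)$. An integration by parts then gives

$$
\operatorname{Var}(G_1^2E^j)\le2\int d\omega\,|E|^j\,|\partial_\omega G_1^2|\lesssim\frac{\ln^j(2+k)}{(1+k^2)^2}.
$$

By Eq. (A1), the third term is $O(1)$. This proves the first part of Eq. (15).

Finally, the zero mode contributes $1/(8\pi m_\star)+O(1)$ to $b_\star$. The other modes change by $O(1)$ when $m_\star$ is replaced by 1. At mass 1, the zero mode is $O(1)$ and $b_1=b_{\rm h}+O(1)$. This proves the second part of Eq. (15).

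## Appendix C: Setting-sun sum-integral

Performing the frequency sums gives the standard decomposition in powers of the Bose factor $n_q=n(\varepsilon_q)$:

$$
S_m=S_m^{T=0}+3\int_q\frac{n_q}{\varepsilon_q}P_1(q)+3\int_q\int_p\frac{n_qn_p}{\varepsilon_q\varepsilon_p}P_2(\mathbf q,\mathbf p).
$$

Here $q$, $p$ and $|\mathbf p+\mathbf q|$ are all below $\Lambda$. With $\Omega=\varepsilon_p+\varepsilon_{p+q}$,

$$
P_1=\int_p\frac{1}{4\varepsilon_p\varepsilon_{p+q}}\,\frac{2\Omega}{\Omega^2-\varepsilon_q^2},\qquad P_2=\frac12\Big[\frac1{2(\varepsilon_q\varepsilon_p+\mathbf q\cdot\mathbf p)-m^2}-\frac1{2(\varepsilon_q\varepsilon_p-\mathbf q\cdot\mathbf p)+m^2}\Big].
$$

The first part of Eq. (16) follows, where $\tilde b_m$ is the average of $P_1(q)+2\int_p(n_p/\varepsilon_p)P_2$ over $0<q<\Lambda$ with the weight

$$
w(q)=q^2n_q(1+n_q)=\frac{q^2}{4\sinh^2(\varepsilon_q/2T)} .
$$

We set $L\equiv1+\ln(1/m)$ and estimate the two contributions in turn.

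For $P_1$, split the integral at $p_0=2(1+q)$. For $p>p_0$, the integrands of $P_1$ and of $b_{\rm h}$ both equal $[1+O(p_0/p)]/(4p^3)$. Their domains differ only within $\Lambda/2\le p<\Lambda$. These parts therefore differ by $O(1)$.

For $p<p_0$, the contribution to $b_{\rm h}$ is $O(\ln p_0)$. In $P_1$ we have $\Omega\le3p_0$, and the two-body phase space bounds the contribution by

$$
\frac1{16\pi^2}\int_{4m^2}^{9p_0^2}\frac{dz}{z-m^2},\qquad z=\Omega^2-q^2 .
$$

Hence $|P_1-b_{\rm h}|\lesssim L\ln(2+q)$.

For $P_2$, we use $\varepsilon_q\varepsilon_p-qp\ge m^2$. Each denominator is then at least $\varepsilon_q\varepsilon_p\pm\mathbf q\cdot\mathbf p$, and the angular average of $|P_2|$ is $\lesssim[1+\ln(\varepsilon_q\varepsilon_p/m^2)]/(\varepsilon_q\varepsilon_p)$. Since $n_p\le(T/\varepsilon_p)e^{-p/2}$, we obtain

$$
\int_p\frac{n_p}{\varepsilon_p}|P_2|\lesssim L^2\,\frac{T}{\varepsilon_q}\ln(2+q)\lesssim L^2\Big(1+\frac T{\varepsilon_q}\Big).
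$$

It remains to take the averages. For $q\ge2$ and $1/2\le q'\le1$, we have $w(q)\le4q^2e^{2-q}w(q')$. So the average of $\ln(2+q)$ is $O(1)$.

The ratio $T/\varepsilon_q$ exceeds 1 only if $T>m$ and $q<T$. In that case $w\le T^2$ everywhere, and $w\gtrsim T^2$ on $[T/2,T]$. The average of $T/\varepsilon_q$ is therefore $\lesssim1+\int_0^Tdq/\varepsilon_q\lesssim L$.

Altogether $|\tilde b_m-b_{\rm h}|\lesssim L^3\lesssim m^{-1/2}$, which completes the proof of Eq. (16).
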